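\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\MWIS}{\textup{\textsc{MWIS}}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\wei}{\mathsf{w}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\req}{\mathsf{req}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\MSO}{$\mathsf{MSO}_2$}
\newcommand{\CMSO}{$\mathsf{CMSO}_2$}
\newcommand{\PROB}{$(\tw\leq r,\psi)$-\MWIS}

\title{Independent Set is complete for finding sparse induced subgraphs
in graphs excluding an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in graphs excluding an induced minor, finding a heaviest sparse
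induced subgraph reduces to \textsc{Max Weight Independent Set} (\MWIS).
More precisely, consider the problem of finding a maximum-weight induced
subgraph of bounded treewidth that satisfies a fixed \MSO{} sentence. For every
graph $H$, this problem in $H$-induced-minor-free graphs reduces, exactly and
in quasipolynomial time, to \MWIS{} in $H^+$-induced-minor-free graphs, where
$H^+$ is essentially a fixed subdivision of $H$. If $H$ is a path, the
reduction takes polynomial time.

A second reduction, which is approximate and always takes polynomial time,
handles every hereditary property that forbids some biclique as a subgraph.
With a recent theorem of Bonnet and Chang, it yields a quasipolynomial-time
approximation scheme for all these problems, with arbitrary vertex weights, in
every class excluding an induced minor.
\end{abstract}

\section{Introduction}

\textsc{Max Weight Independent Set} (\MWIS) asks for a heaviest edgeless
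induced subgraph of a vertex-weighted graph. It is the simplest member of a
large family. Fix an integer $r$ and a sentence $\psi$ of \CMSO, the monadic
second-order logic with quantification over sets of vertices and edges and with
modular counting predicates. Without these predicates the logic is called \MSO.
In \PROB{} we are given a graph $G$ with nonnegative vertex weights, and we
seek a heaviest set $S$ such that $G[S]$ has treewidth at most $r$ and
satisfies $\psi$, if there is one. Already \MSO{} captures the weighted
versions of \textsc{Feedback Vertex Set} and \textsc{Even Cycle Transversal}
(by complementing the solution), \textsc{Longest Induced Path}, and
\textsc{Max Induced Tree}.

In hereditary classes, progress on this family has come in two rounds: first an
algorithm for \MWIS, and later a separate algorithm for the other problems.
This happened for polynomial time in $P_5$-free graphs~\cite{LVV,ACPRS} and
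$P_6$-free graphs~\cite{GKPP,CMPPR}, and for quasipolynomial time in $P_t$-free
graphs~\cite{GL,GLPPR}. Sometimes the second round is impossible. Let
$\mathcal S$ be the class of forests whose components are paths or subdivided
claws. For $H\in\mathcal S$, \MWIS{} can be solved in quasipolynomial time in
graphs with no induced copy of $H$~\cite{GLMPPR}, whereas \textsc{Feedback
Vertex Set} is \textsf{NP}-hard in claw-free graphs~\cite{Munaro}.

Gartland and Lokshtanov~\cite{Gartland} proposed to forbid \emph{induced
minors} instead, that is, graphs obtainable by vertex deletions and edge
contractions. They conjectured that the whole family is solvable in polynomial
time once a planar induced minor is excluded. Bonnet and Chang~\cite{BC1}
recently proved that \MWIS{} is \textsf{NP}-hard in such a class, and hardness
persists even when certain trees are excluded~\cite{CMPR}. Two tasks remain: to
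find the graphs $H$ for which the family is tractable, and to approximate it for
the other graphs $H$.

For the second task, Bonnet, Czyżewska, Masařík, Pilipczuk, and
Rzążewski~\cite{BCMPR} gave a quasipolynomial-time approximation scheme (QPTAS)
for \MWIS{} when $sC_t$, the disjoint union of $s$ cycles of length $t$, is
excluded. Bonnet and Chang~\cite{BC2} then obtained one for every excluded
induced minor. In~\cite{BCMPR} the scheme is transferred to other problems by
means of the \emph{blob graph} of Gartland et al.~\cite{GLPPR}: the solution is
cut into pieces of bounded size, and each potential piece becomes a vertex.
This transfer is never exact, and it needs a property closed under vertex
deletion and disjoint union. It also fails for weighted graphs, since a star
whose center carries half of the weight cannot be cut cheaply. (For the
complementary vertex deletion problems, see~\cite{LPSXZ}.)

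Our main result is a transfer principle that is exact, allows weights, and
assumes no closure property for \MSO{} sentences. Let $H^+$ be obtained from
$H$ by attaching a pendant vertex to each isolated vertex and then subdividing
every edge eight times. We call a class, or a sentence, \emph{hereditary} if it
is preserved by vertex deletion.

\begin{theorem}\label{thm:exact}
Let $H$ be a graph, let $r\geq0$, and let $\psi$ be an \MSO{} sentence or a
hereditary \CMSO{} sentence. Given an instance of \PROB{} on an $n$-vertex
$H$-induced-minor-free graph, one can construct in time $n^{\Oh(\log^3n)}$ a
list of $n^{\Oh(1)}$ instances of \MWIS{} on $H^+$-induced-minor-free graphs,
whose optimum solutions yield either
\begin{itemize}
\item an optimum solution of the given instance, or
\item the correct conclusion that it has no solution.
\end{itemize}
If $H$ is a path, the construction takes polynomial time.
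\end{theorem}

Thus, up to subdividing the excluded graph, the second round is automatic. The
operation $H\mapsto H^+$ preserves planarity, being a path, being a disjoint
union of cycles, and membership in $\mathcal S$. Excluding a graph as an
induced minor also excludes it as an induced subgraph, and for paths the two
notions agree. Together with~\cite{GLMPPR}, this gives the following.

\begin{corollary}
Let $r$ and $\psi$ be as in Theorem~\ref{thm:exact}.
\begin{enumerate}
\item For every $H\in\mathcal S$, \PROB{} can be solved in quasipolynomial time
in $H$-induced-minor-free graphs.
\item If \MWIS{} can be solved in polynomial time in $P_t$-free graphs for
every $t$, then so can \PROB.
\end{enumerate}
\end{corollary}

Our second result concerns approximation. A class is \emph{weakly sparse} if,
for some $t$, none of its members contains $K_{t,t}$ as a subgraph.

\begin{theorem}\label{thm:apx}
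Let $H$ be a graph, let $\Pi$ be a nonempty weakly sparse hereditary class, and
let $\varepsilon\in(0,1)$. There is a quasipolynomial-time algorithm that,
given a weighted $H$-induced-minor-free graph $G$, finds a set $S$ with
$G[S]\in\Pi$ whose weight is at least $1-\varepsilon$ times the maximum. If
\MWIS{} has a PTAS in $H^+$-induced-minor-free graphs, then the running time is
polynomial.
\end{theorem}

This covers weighted \PROB{} for every hereditary $\psi$, and also heaviest
induced planar or $d$-degenerate subgraphs. The class $\Pi$ need not be
definable in any logic: for fixed $\varepsilon$ the algorithm uses only a
finite table of its members. Weak sparsity cannot be dropped, as \textsc{Max
Clique} has no QPTAS in $2K_2$-free graphs unless
$\mathsf{NP}\subseteq\mathsf{QP}$ (see~\cite{BC2}).

Both reductions build a graph whose vertices are partial solutions and whose
edges record inconsistencies, in the manner of Feige et al.~\cite{FGLSS}.
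Unlike blobs, two partial solutions may overlap without being adjacent. In
Section~\ref{sec:conflict} we show that, for a suitable notion of overlap, this
graph still excludes an induced minor, no matter how large the partial
solutions are.

\section{Preliminaries}

Weights are nonnegative rationals. We write $\wei(X)$ for the total weight of a
set or a graph $X$, and we often identify an induced subgraph with its vertex
set. By $N(X)$ we denote the set of vertices outside $X$ with a neighbor in
$X$. Two sets \emph{touch} if they intersect or an edge joins them. A
\emph{model} of an induced minor $H$ consists of disjoint connected sets, one
for each vertex of $H$, which touch exactly when the corresponding vertices are
adjacent.

An \emph{elimination forest} of a graph $F$ is a rooted forest on $V(F)$ in
which every edge of $F$ joins a vertex to one of its ancestors. Its
\emph{depth} is the largest number of vertices on a root-to-leaf path, and the
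\emph{treedepth} of $F$ is the least possible depth. The \emph{subtree} of a
vertex consists of the vertex and its descendants. The treedepth is always
attained by a forest whose subtrees are connected in $F$.

\begin{lemma}\label{lem:forest}
Let $F$ be a graph of treewidth at most $r$ with at most $n$ vertices,
$n\geq2$. Then $F$ has an elimination forest of depth at most $D$ in which
every subtree $X$ is connected in $F$ and satisfies $|N(X)|\leq b$, where
$D=\Oh_r(\log n)$ and $b=3r+3$. If $F$ is $P_t$-free, this also holds for some
$D$ and $b$ depending only on $r$ and $t$.
\end{lemma}
\begin{proof}
By~\cite{BHa}, $F$ has a rooted tree decomposition of depth $\Oh(\log n)$ with
bags of size at most $3r+3$. Let $\mathrm{top}(v)$ be the highest node whose
bag contains $v$, and sort the vertices by the depth of $\mathrm{top}(v)$. In
each component make the first vertex a root, delete it, and recurse. The
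subtree $X$ of $v$ is connected and $v$ is its first vertex, so all bags
meeting $X$ lie at or below $\mathrm{top}(v)$. This bounds the depth. A vertex
of $N(X)$ precedes $v$ and occurs in one of these bags, so it belongs to the
bag of $\mathrm{top}(v)$.

The graph $F$ has no $K_{r+1,r+1}$ subgraph. If it is also $P_t$-free, then its
paths have bounded length~\cite{GRS}, and a depth-first search forest works.
\end{proof}

The next lemma is how we exclude induced minors from the graphs that we build.

\begin{lemma}\label{lem:sandwich}
Let $G$ be $H$-induced-minor-free and let $G'$ be a graph. Suppose that for
every induced subgraph $F$ of $G'$ without isolated vertices there are nonempty
connected sets $R(x)\subseteq V(G)$, for $x\in V(F)$, such that
\begin{enumerate}
\item[(a)] if $xy\in E(F)$, then $R(x)$ and $R(y)$ touch, and
\item[(b)] if $R(x)$ and $R(y)$ touch, then $x$ and $y$ are at distance at most
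$4$ in $F$.
\end{enumerate}
Then $G'$ is $H^+$-induced-minor-free.
\end{lemma}
\begin{proof}
After attaching the pendant vertices, we may assume that $H$ has no isolated
vertex. Suppose that $G'$ contains a model of $H^+$. Its union induces a graph
$F$ without isolated vertices. For $a\in V(H^+)$, let $R_a$ be the union of the
sets $R(x)$ over all $x$ in the set representing $a$. Each $R_a$ is connected.
Moreover, $R_a$ and $R_{a'}$ touch if $a$ and $a'$ are adjacent, and they do
not touch if $a$ and $a'$ are at distance at least $5$ in $H^+$.

For $u\in V(H)$, let $X_u$ be the union of the sets $R_a$ with $a$ at distance
at most $2$ from $u$. For $e=uv\in E(H)$, let $Y_e$ be the union of the sets
$R_a$ over the four middle vertices subdividing $e$. All these sets are
connected, and the only touching pairs are $X_u,Y_e$ with $u\in e$. The
interior of a shortest $X_u$--$X_v$ path in $G[X_u\cup Y_e\cup X_v]$ is a
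nonempty subset of $Y_e\setminus(X_u\cup X_v)$. For each $e$, add this interior
to one of $X_u$ and $X_v$. We obtain a model of $H$ in $G$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:twins}
Let $G$ be $H$-induced-minor-free. Replacing each vertex of $G$ by a nonempty
set of pairwise nonadjacent copies gives an $H^+$-induced-minor-free graph.
\end{corollary}
\begin{proof}
Put $R(x)=\{v\}$ for every copy $x$ of $v$. Since $F$ has no isolated vertex,
two copies of $v$ in $F$ have a common neighbor in $F$.
\end{proof}

\section{Conflict graphs}\label{sec:conflict}

A \emph{node system} in a graph $G$ is a finite digraph in which every node $x$
is assigned a nonempty connected set $\beta(x)\subseteq V(G)$. We write $\up x$
for the set of nodes reachable from $x$, including $x$. Two distinct nodes
\emph{clash} if their sets touch and no arc joins them. We require that
\begin{itemize}
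\item the sets at the two ends of every arc touch, and
\item no set $\up x$ contains two clashing nodes.
\end{itemize}
One should think of $\beta(x)$ as a piece of a solution, and of $\up x$ as the
pieces to which we commit when choosing $x$.

The \emph{conflict graph} $G^*$ has one vertex for every node, and one further
vertex $\bar v$ for every $v\in V(G)$, which stands for not using $v$. Nodes
$x$ and $y$ are adjacent if a node of $\up x$ clashes with a node of $\up y$. A
node $x$ is adjacent to $\bar v$ if $v\in\beta(y)$ for some $y\in\up x$. There
are no other edges. Observe that
\begin{equation}\label{eq:mono}
y\in\up x\quad\Longrightarrow\quad N_{G^*}(y)\subseteq N_{G^*}(x).
\end{equation}

\begin{lemma}\label{lem:conflict}
If $G$ is $H$-induced-minor-free, then the conflict graph of every node system
in $G$ is $H^+$-induced-minor-free.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:sandwich}. Let $F$ be an induced subgraph of $G^*$
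without isolated vertices. Call a node, whether or not it belongs to $F$,
\emph{active} if it is adjacent in $G^*$ to a vertex of $F$. For the vertices
of $F$ put
\[
R(\bar v)=\{v\}\qquad\text{and}\qquad
R(x)=\bigcup\{\beta(y)\mid y\in\up x\text{ is active}\}.
\]
Every node $x$ of $F$ is active. By~\eqref{eq:mono}, so is every node on a
directed path from $x$ to an active node. Hence $R(x)$ is nonempty and
connected.

For (a), let $x$ and $z$ be adjacent nodes of $F$, and let $x'\in\up x$ clash
with $z'\in\up z$. Then $x'$ is adjacent to $z$ and $z'$ is adjacent to $x$.
Both are therefore active, and $R(x)$ touches $R(z)$. If a node $x$ and a
vertex $\bar v$ are adjacent in $F$, take $y\in\up x$ with $v\in\beta(y)$. This
node is adjacent to $\bar v$, hence active, and so $R(\bar v)\subseteq R(x)$.

For (b), first let $x$ and $z$ be nodes of $F$ such that $R(x)$ touches $R(z)$.
There are active nodes $x'\in\up x$ and $z'\in\up z$ whose sets touch. If they
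clash, then $x$ and $z$ are adjacent. Otherwise they are equal or joined by an
arc, so one of them lies in $\up x\cap\up z$. It has a neighbor in $F$, which
by~\eqref{eq:mono} is adjacent to both $x$ and $z$. In either case $x$ and $z$
are at distance at most $2$. Finally, every vertex $\bar v$ of $F$ is adjacent
in $F$ to a node $x$, and then $R(\bar v)\subseteq R(x)$. So the distance is at
most $4$ for arbitrary vertices of $F$.
\end{proof}

\section{Exact reduction to \MWIS: Proof of Theorem~\ref{thm:exact}}

We first reduce a labeling problem with local constraints to \MWIS, and then
express \PROB{} in this form.

A \emph{labeling instance} on a graph $G$ consists of a set of labels for every
vertex, a set of \emph{compatible} pairs of labels for every edge, a set
$\req(\lambda)\subseteq N(v)$ of \emph{required} neighbors for every label
$\lambda$ of $v$, and a set $M\subseteq V(G)$ of \emph{mandatory} vertices. A
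set $S\subseteq V(G)$ is \emph{feasible} if $M\subseteq S$ and one can give
each vertex of $S$ a label so that the labels on every edge of $G[S]$ are
compatible and all required neighbors belong to $S$.

\begin{lemma}\label{lem:label}
Consider a labeling instance on a weighted $n$-vertex $H$-induced-minor-free
graph $G$, with at most $L$ labels per vertex, in which every feasible set
induces a graph of treedepth at most $D$. In time $(2^DnL)^{\Oh(D)}$ one can
construct an instance of \MWIS{} on an $H^+$-induced-minor-free graph, any
optimum solution of which yields a heaviest feasible set or shows that there is
none.
\end{lemma}
\begin{proof}
A \emph{node at $v$} consists of a set $U\ni v$ of at most $D$ vertices, a
labeling of $U$ that is compatible on all edges of $G[U]$, and an acyclic
orientation of $G[U]$ in which every vertex is reachable from $v$. For such a
node $x$ put $\beta(x)=\{v\}$. For $u\in U$, restricting $x$ to the vertices
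reachable from $u$ gives a node $x|u$ at $u$. We add an arc from $x$ to $x|u$
for every out-neighbor $u$ of $v$. Then $\up x=\{x|u\mid u\in U\}$, and two
members of $\up x$ at adjacent vertices are joined by an arc. So this is a node
system, and by Lemma~\ref{lem:conflict} its conflict graph $G^*$ is
$H^+$-induced-minor-free.

\paragraph{Weights.}
Let $x$ be a node at $v$. Let $p(x)$ be the number of out-neighbors of $v$
whose label in $x$ requires $v$, increased by one if $v\in M$. Let $q(x)$ be
the number of vertices that are required by the label of $v$ and are not
out-neighbors of $v$. With $W=\wei(G)+1$, put
\[
g(x)=\wei(v)+W\cdot(p(x)-q(x)).
\]
Choose $C>0$ larger than $n|g(x)|$ for all $x$. Every node $x$ gets weight
$C+g(x)$, and every vertex $\bar v$ gets weight $C$.

\paragraph{Correctness.}
Let $I$ be a heaviest independent set of $G^*$. For each $v$, the vertex $\bar
v$ and the nodes at $v$ form a clique. The vertices $\bar v$ form an
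independent set of weight $nC$, and any set of fewer than $n$ vertices is
lighter. Hence $I$ has exactly one vertex in each of these $n$ cliques. Let $S$
be the set of all $v$ such that $I$ contains a node $x_v$ at $v$, and give $v$
its label in $x_v$.

If $y\in\up x_v$ is a node at $u$, then $x_v$ is adjacent to $\bar u$ and to
all other nodes at $u$. Therefore $u\in S$ and $x_u=y$. If $u,v\in S$ are
adjacent, then $x_u$ and $x_v$ do not clash, so an arc joins them, and the
labels of $u$ and $v$ are compatible.

Suppose that the label of $v\in S$ requires $u$. If $u\notin S$, this
requirement contributes $1$ to $q(x_v)$ and to nothing else. If $u\in S$, then
either there is an arc from $x_v$ to $x_u$ and it contributes nothing, or there
is an arc from $x_u$ to $x_v$ and it contributes $1$ to both $q(x_v)$ and
$p(x_u)$. Consequently, the weight of $I$ is
\begin{equation}\label{eq:value}
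nC+W|M|+\wei(S)-W\nu,
\end{equation}
where $\nu$ is $|M\setminus S|$ plus the number of unmet requirements.

Conversely, let $S'$ be a feasible set with a labeling that witnesses this.
Take an elimination forest of $G[S']$ of depth at most $D$, and orient every
edge towards the ancestor. For $v\in S'$, the vertices reachable from $v$
define a node at $v$. These nodes, together with $\bar v$ for $v\notin S'$,
form an independent set of weight $nC+W|M|+\wei(S')$. Compare this
with~\eqref{eq:value}. As $W>\wei(G)$, if any feasible set exists, then $\nu=0$
and $S$ is a heaviest feasible set.
\end{proof}

The labels below are local certificates in the sense of distributed computing.
Pointers with distance counters go back to proof labeling schemes~\cite{KKP},
and Fraigniaud et al.~\cite{FMRT} certified logical properties of graphs of
bounded treewidth using decompositions of logarithmic depth. We give a full
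construction, since we need one that uses only the two kinds of constraints
available in a labeling instance.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Pi$ be the class of graphs of treewidth at most $r$ that satisfy $\psi$.
The treewidth bound is given by finitely many excluded minors, so it is
expressible in \MSO. Let $G$ be the input graph, and take $D$ and $b$ from
Lemma~\ref{lem:forest}. If $H$ is a path, both are constants.

\paragraph{Types.}
For $B\subseteq V(G)$ with $|B|\leq b$, a \emph{$B$-graph} is a graph
containing $B$ as an independent set; its other vertices are anonymous. We
\emph{glue} a $B$-graph to any graph containing $B$ by taking their disjoint
union and identifying the two copies of $B$. Two $B$-graphs are
\emph{equivalent} if, for every graph $K$ containing $B$, the results of gluing
them to $K$ are both in $\Pi$ or both outside $\Pi$. A \emph{type} with
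\emph{boundary} $B$ is an equivalence class. We use two facts.
\begin{enumerate}
\item[(T1)] The number of types with a given boundary is bounded by a
constant~\cite{Courcelle}.
\item[(T2)] There is a constant $k\geq1$ such that, for every $B$-graph, gluing
together $k$ copies gives the same type as gluing together any larger number of
copies.
\end{enumerate}
By (T1), it suffices to verify (T2) for one $B$-graph at a time. For \MSO{} it
is then the standard fact that a fixed sentence cannot distinguish between two
sufficiently large numbers of identically attached copies of a structure; see,
e.g.,~\cite{GH}. For hereditary $\Pi$, the set of graphs $K$ that complete $j$
copies to a member of $\Pi$ can only shrink as $j$ grows. By (T1) it takes
finitely many values, so it stabilizes.

We fix a representative of bounded size for each type. Up to renaming the
boundary there are finitely many, so the tests below are lookups in a fixed
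table.

\paragraph{Records and chains.}
A \emph{record} of a vertex $v$ consists of a type $\tau$ with boundary
$B\not\ni v$, and a set of \emph{named} vertices of $G$, each with a type whose
boundary is contained in $B\cup\{v\}$. No type is given to more than $k$ named
vertices, and the types given to exactly $k$ are \emph{free}. We impose one
more condition. Start with the vertex set $B\cup\{v\}$, join $v$ to its
$G$-neighbors in $B$, and for every named vertex glue the representative of its
type. The resulting $B$-graph must have type $\tau$.

A \emph{root record} consists only of named vertices. Their types have empty
boundary, each is used at most $k$ times, and the disjoint union of the
corresponding representatives must belong to $\Pi$. Free types are defined as
before. There are $n^{\Oh(1)}$ records and root records. We build one labeling
instance for each root record $\rho_0$.

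A record of $z$ with type $\tau$ \emph{fits} a record or root record $\rho$ if
either $\rho$ names $z$ with type $\tau$, or $\rho$ does not name $z$ and
$\tau$ is free in $\rho$. A \emph{chain of $v$} is a sequence of at most $D$
records of distinct vertices, ending with a record of $v$, in which the first
record fits $\rho_0$ and every other record fits its predecessor.

\paragraph{The labeling instance.}
A label of $v$ consists of a chain $\gamma$ of $v$ and a set of at most $cD$
\emph{requests}, for a sufficiently large constant $c$. A request consists of a
target chain, a counter in $\{0,\dots,n\}$, and, if the counter is positive, a
pointer to a neighbor of $v$. Only labels with the following properties are
allowed.
\begin{enumerate}
\item[(L1)] Every request with counter $0$ has target $\gamma$.
\item[(L2)] If $\gamma$ has at least two records, then $\gamma$ without its
last record is the target of a request.
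\item[(L3)] For every vertex $z$ named in the last record of $\gamma$, some
request has as its target a chain obtained by appending a record of $z$ to
$\gamma$.
\item[(L4)] If $\rho_0$ names $v$, then $\gamma$ has exactly one record.
\end{enumerate}
The required neighbors are those pointed to, and the mandatory vertices are
those named in $\rho_0$. The labels of adjacent vertices are compatible if the
following hold.
\begin{enumerate}
\item[(E1)] The chain of one end, say $u$, is a proper prefix of the chain of
the other end, and $u$ lies in the boundary of the last record of the longer
chain.
\item[(E2)] If one end has a request with counter $i$ pointing to the other,
then the other has a request with the same target and counter $i-1$.
\end{enumerate}

\begin{claim}
If $S$ is feasible, then $G[S]$ belongs to $\Pi$ and has treedepth at most $D$.
\end{claim}
\begin{proof}
Follow the pointers. By (E2) and (L1), the target of every request is the chain
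in the label of some vertex of $S$. By (L2), every nonempty prefix of the chain
of a vertex of $S$ is again the chain of a vertex of $S$. So the prefix order
defines a rooted forest on $S$ of depth at most $D$. By (E1) it is an
elimination forest of $G[S]$.

Let $\rho_v$ be the last record in the chain of $v\in S$, with type $\tau_v$
and boundary $B_v$. By (L3), every vertex named in $\rho_v$ is a child of $v$
and has the prescribed type. All other children of $v$ have types that are free
in $\rho_v$. By (L4) and the choice of mandatory vertices, the same holds for
$\rho_0$ and the roots.

We have $B_z\subseteq B_v\cup\{v\}$ for every child $z$ of $v$, and the roots
have empty boundary. So $B_v$ consists of ancestors of $v$, and by (E1) it
contains all neighbors in $S$ of the subtree of $v$. Let $F_v$ be the
$B_v$-graph induced by $B_v$ and this subtree, with the edges inside $B_v$
omitted. It is obtained by joining $v$ to its neighbors in $B_v$ and gluing the
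graphs $F_z$ for the children $z$ of $v$.

We show by induction from the leaves that $F_v$ has type $\tau_v$. Each $F_z$
can be replaced by the representative of $\tau_z$, and by (T2) the unnamed
children can then be discarded. Neither step changes the type of $F_v$, and
what remains has type $\tau_v$ by the definition of a record. The same argument
applied to $\rho_0$ gives $G[S]\in\Pi$.
\end{proof}

\begin{claim}
If $G[S]\in\Pi$, then $S$ is feasible for some root record.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:forest} to $G[S]$. Let $B_v$ be the neighborhood in $S$ of
the subtree of $v$, define $F_v$ as above, and let $\tau_v$ be its type. In the
record of $v$, name $k$ children of each type, or all of them if there are
fewer. Define $\rho_0$ from the roots in the same way. By (T2) these are valid
records, and the records on the path from a root to $v$ form a chain
$\gamma_v$.

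For every $u\in S$, and every $z$ that is $u$ or a named child of $u$, give
each vertex $v$ in the subtree of $u$ a request with target $\gamma_z$. Its
counter is the distance from $v$ to $z$ in the connected graph induced by this
subtree, and its pointer is the next vertex on a shortest path. Every vertex
gets $\Oh(D)$ requests, and (L1)--(L4), (E1) and (E2) hold.
\end{proof}

There are $n^{\Oh(D)}$ chains, and hence $n^{\Oh(D^2)}$ labels. We apply
Lemma~\ref{lem:label} for each root record, in total time $n^{\Oh(D^3)}$. By
the two claims, the heaviest feasible set found is an optimum solution, and if
none is found then there is no solution.
\end{proof}

\section{QPTAS for sparse induced subgraphs: Proof of Theorem~\ref{thm:apx}}

The large weights in Lemma~\ref{lem:label} destroy approximation ratios, so we
need a different node system. We first show that a nearly optimal solution has
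bounded treedepth. We then reduce the search for such a solution to \MWIS{}
without distorting the weights.

\subsection{Reducing the treedepth}

For proper minor-closed classes the next lemma follows from~\cite{DeVos,DS}. We
know of no reference for induced minors, so we give a proof.

\begin{lemma}\label{lem:fragile}
For every $H$, $t$ and $\delta>0$ there is $D$ with the following property.
Every weighted $H$-induced-minor-free graph $F$ with no $K_{t,t}$ subgraph has
a set $Z$ with $\wei(Z)\leq\delta\wei(F)$ such that $F-Z$ has treedepth at most
$D$.
\end{lemma}

We use four known results.
\begin{enumerate}
\item[(F1)] Graphs with no $K_{t,t}$ subgraph and no induced subdivision of $H$
are $d$-degenerate for some $d=d(H,t)$~\cite{KO}.
\item[(F2)] Graphs with $m\geq1$ edges that exclude a fixed induced minor have
balanced separators of size $\Oh(\sqrt m)$~\cite{KL,DRSW}, and hence treewidth
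$\Oh(\sqrt m)$~\cite{DN}.
\item[(F3)] Graphs excluding a fixed minor have bounded average
degree~\cite{Mader}.
\item[(F4)] For all $r$ and $\delta>0$, one can delete at most a $\delta$
fraction of the weight of a graph of treewidth at most $r$ so that the
remaining treedepth is bounded in terms of $r$ and $\delta$~\cite{DS}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:fragile}]
Assume $\delta<1$. By (F4), and after rescaling $\delta$, it suffices to reach
bounded treewidth by deleting weight $\Oh_{H,t}(\delta)\cdot\wei(F)$. Delete
the vertices of weight zero, round the other weights up to powers of two, and
scale them to integers. This costs at most a factor of two. By (F1), the edges
of $F$ can be oriented with out-degree at most $d$, so
\begin{equation}\label{eq:min}
\sum_{uv\in E(F)}\min(\wei(u),\wei(v))\leq d\,\wei(F).
\end{equation}
For a power of two $\tau$, let $V_\tau$, $V_{\leq\tau}$ and $V_{>\tau}$ be the
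sets of vertices of weight equal to, at most, and greater than $\tau$. For
$X\subseteq V(F)$ put
\[
\Phi(X)=\sum_{v\in X}\wei(v)^2+\sum_{uv\in E(F[X])}\wei(u)\wei(v).
\]

\begin{claim}\label{clm:sep}
There is $c=c(H)$ such that every connected set $X$ with $|X|\geq2$ has a
subset $Q$ with $\wei(Q)\leq c\sqrt{\Phi(X)}$ for which every component $Y$ of
$F[X]-Q$ with $|Y|\geq2$ satisfies $\Phi(Y)\leq\frac23\Phi(X)$.
\end{claim}
\begin{proof}
Replace each vertex $v$ of $F[X]$ by $\wei(v)$ nonadjacent copies. The new
graph has at most $\Phi(X)$ edges, so by Corollary~\ref{cor:twins} and (F2) its
treewidth is $\Oh(\sqrt{\Phi(X)})$. Spread the measure
$\mu(v)=\wei(v)^2+\frac12\wei(v)\wei(N(v)\cap X)$ evenly over the copies of
$v$. The total measure is $\Phi(X)$. An optimal tree decomposition has a bag
whose removal leaves only components of measure at most $\Phi(X)/2$.

Let $Q$ consist of the vertices that have at least a quarter of their copies in
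this bag. Then $\wei(Q)$ is at most four times the size of the bag. For $Y$ as
in the statement, the copies of vertices of $Y$ outside the bag form a
connected set of measure at least $\frac34\mu(Y)$. Thus
$\Phi(Y)\leq\mu(Y)\leq\frac23\Phi(X)$.
\end{proof}

\paragraph{Separating vertices of equal weight.}
Let $s=\lceil(6c(d+1)/\delta)^2\rceil$ and start with $Z_1=\emptyset$. Go
through the values $\tau$ in decreasing order. As long as $F[V_{\leq\tau}]-Z_1$
has a component $X$ with more than $s$ vertices of weight $\tau$, add the set
$Q$ of Claim~\ref{clm:sep} to $Z_1$.

To bound $\wei(Z_1)$, call every vertex and every edge an \emph{item}. For an
edge $e$, let $\ell_e\leq h_e$ be the weights of its ends. For a vertex $e$,
let both be its weight. Then $\Phi(X)=\sum\ell_eh_e$ over the items of $F[X]$,
so we can pay for $Q$ by charging $c\,\ell_eh_e/\sqrt{\Phi(X)}$ to each of
them. Whenever $e$ is charged, $\Phi(X)\geq s\tau^2\geq sh_e^2$. The successive
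sets $X$ that charge $e$ are nested, and each has at most $2/3$ of the value
$\Phi$ of the previous one. So the total charge of $e$ is at most
\[
\frac{c\,\ell_e}{\sqrt s}\sum_{i\geq0}(2/3)^{i/2}\leq\frac{6c\,\ell_e}{\sqrt s}.
\]
By~\eqref{eq:min}, $\wei(Z_1)\leq\delta\wei(F)$. We replace $F$ by $F-Z_1$.
From now on, for every $\tau$, each component of $F[V_{\leq\tau}]$ has at most
$s$ vertices in $V_\tau$.

\paragraph{Separating from heavier vertices.}
For $v\in V_\tau$ and $A\subseteq V_{>\tau}$, let $C_v(A)$ be the component of
$v$ in $F[V_{\leq\tau}]-N(A)$, or the empty set if $v\in N(A)$. A pair
$(v,u)\in V_\tau\times V_{>\tau}$ is \emph{$A$-linked} if $u$ has a neighbor in
$C_v(A\setminus\{u\})$.

\begin{claim}\label{clm:linked}
There is $c'=c'(H,d,s)$ such that the number of $A$-linked pairs in
$V_\tau\times A$ is at most $c'(|V_\tau|+|A|)$.
\end{claim}
\begin{proof}
At most $d(|V_\tau|+|A|)$ of these pairs are edges. For every other linked pair
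$(v,u)$, take a path from $v$ to $N(u)$ inside $C_v(A\setminus\{u\})$, and let
$x_{vu}$ be its first vertex in $N(u)$. Then $u$ is the only neighbor of
$x_{vu}$ in $A$, and $x_{vu}$ has a neighbor in $C_v(A)$.

Properly color $F$ with $d+1$ colors. In each component of $F[V_{\leq\tau}]$,
give the vertices of $V_\tau$ distinct numbers from $\{1,\dots,s\}$. Group the
pairs by the number of $v$, the color of $u$, and the color of $x_{vu}$. There
are at most $s(d+1)^2$ groups.

View one group as a bipartite graph $J$. Its vertices $u$ are pairwise
nonadjacent and have no neighbors in the sets $C_v(A)$. Its vertices $v$ lie in
different components of $F[V_{\leq\tau}]$, and the component of $v$ contains
$C_v(A)$ and all the vertices $x_{vu}$. The vertices $x_{vu}$ are therefore
distinct, and they are pairwise nonadjacent. Contracting each $C_v(A)$ shows
that the $1$-subdivision of $J$ is an induced minor of $F$. Every minor of $J$
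is an induced minor of this subdivision, so $J$ has no $H$ minor. The claim now
follows from (F3).
\end{proof}

We finish with a sampling argument in the style of Clarkson and Shor~\cite{CS}.
Put each vertex into a set $T$ independently with probability $\delta$. Let
$Z_2$ be the set of vertices that have a strictly heavier neighbor in $T$.
By~\eqref{eq:min}, $\mathbb E\,\wei(Z_2)\leq d\delta\wei(F)$.

For $v\in V_\tau\setminus Z_2$, let $C_v$ be the component of $v$ in
$F[V_{\leq\tau}]-Z_2$, and let $W_v=N(C_v)\cap V_{>\tau}$. For $v\in Z_2$ let
$W_v=\emptyset$. Fix $\tau$ and put $A=T\cap V_{>\tau}$. If $v\in V_\tau$ and
$u\in W_v$, then $(v,u)$ is $A$-linked, because $C_v\subseteq
C_v(A\setminus\{u\})$. The event that $(v,u)$ is $A$-linked is independent of
the event $u\in A$. Hence Claim~\ref{clm:linked} gives
\[
\delta\sum_{v\in V_\tau}\mathbb E\,|W_v|\leq c'(|V_\tau|+|V_{>\tau}|).
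\]
Multiplying by $\tau$ and summing over all powers of two, we get
\[
\mathbb E\sum_v\wei(v)|W_v|\leq\frac{2c'}{\delta}\,\wei(F).
\]
Let $Z_3$ be the set of vertices $v$ with $|W_v|>2c'/\delta^2$. Then $\mathbb
E\,\wei(Z_3)\leq\delta\wei(F)$. Fix an outcome in which $\wei(Z_2\cup
Z_3)\leq(d+1)\delta\wei(F)$.

Sort the vertices of $F-Z_2-Z_3$ by decreasing weight. Let $v\in V_\tau$ be one
of them, and let $X_v$ be its component in the graph induced by $v$ and the
later vertices. Then $X_v\subseteq C_v$, so every earlier vertex with a
neighbor in $X_v$ lies in $W_v$ or in $C_v\cap V_\tau$. The sets $X_v$ are the
subtrees of an elimination forest, and the sets $\{v\}\cup N(X_v)$, taken in
$F-Z_2-Z_3$, are the bags of a tree decomposition. Its width is at most
$2c'/\delta^2+s$.
\end{proof}

\subsection{Solutions of bounded treedepth}

\begin{lemma}\label{lem:td}
Fix $H$, $D$, and a nonempty hereditary class $\Pi$. Given a weighted
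$H$-induced-minor-free graph $G$, one can construct in polynomial time a list
of pairs $(S_0,G_0)$, where $S_0\subseteq V(G)$ and $G_0$ is a weighted
$H^+$-induced-minor-free graph, such that:
\begin{enumerate}
\item[(a)] from every independent set $I$ of $G_0$ one can compute a set $S$
with $G[S]\in\Pi$ and $\wei(S)\geq\wei(S_0)+\wei(I)$;
\item[(b)] if $G[S]\in\Pi$ has treedepth at most $D$, then for some pair, $G_0$
has an independent set $I$ with $\wei(S)=\wei(S_0)+\wei(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Graphs of treedepth at most $D$ have no path on $2^D$ vertices, so by a theorem
of Ding~\cite{Ding} they are well-quasi-ordered by the induced subgraph
relation. Hence there is $k\geq1$ such that a graph of treedepth at most $D$
belongs to $\Pi$ if and only if all its induced subgraphs on at most $k$
vertices do. Our plan is to run backwards the usual pruning of identical
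subtrees (see, e.g.,~\cite{GH}).

A \emph{rooted set} is a set $S\subseteq V(G)$ with an elimination forest of
$G[S]$ of depth at most $D$. Two of its vertices are \emph{similar} if they
have the same parent or are both roots, and some bijection between their
subtrees preserves the parent relation, adjacency, and adjacency to each of
their common ancestors. This is an equivalence relation. A vertex is
\emph{redundant} if it is similar to at least $k$ other vertices. By induction
from the deepest level, there is $m=m(k,D)$ that bounds the size of every
rooted set without redundant vertices, and of every subtree without redundant
vertices below its top.

\paragraph{Construction.}
We produce one pair for each rooted set $S_0$ with $|S_0|\leq m$ and
$G[S_0]\in\Pi$. A node is a sequence of rooted sets $S_0\subset
S_1\subset\dots\subset S_i$, $i\geq1$, in which each forest extends the
previous one, and in which the following hold for $1\leq j\leq i$.
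\begin{itemize}
\item The \emph{block} $B_j=S_j\setminus S_{j-1}$ is connected, has at most $m$
vertices, and is the subtree of a redundant vertex $a_j$ of $S_j$.
\item If $j\geq2$, then the parent of $a_j$ lies in $B_{j-1}$ and has a
neighbor in $B_j$.
\end{itemize}
As $i\leq D$, there are polynomially many nodes. The node $x$ above gets the
set $\beta(x)=B_i$ and the weight $\wei(B_i)$. It has an arc to every node that
is a proper prefix of $x$ and whose set touches $B_i$. Consecutive blocks
touch, so $\up x$ consists of all nodes that are prefixes of $x$. Two nodes
clash exactly when their sets touch and neither is a prefix of the other. Thus
we have a node system. Let $G_0$ be its conflict graph without the vertices
$\bar v$. By Lemma~\ref{lem:conflict}, it is $H^+$-induced-minor-free.

\paragraph{Proof of (a).}
The set $I'=\bigcup_{x\in I}\up x$ contains no clashing pair. Hence the sets
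$\beta(x)$, $x\in I'$, are pairwise disjoint. Let $S$ be their union with
$S_0$; it has the required weight. The forests of the nodes in $I'$ combine
into a forest on $S$ of depth at most $D$. Two blocks touch only if one of
their nodes is a prefix of the other, so this is an elimination forest of
$G[S]$.

Add the blocks to $S_0$ one at a time, in order of increasing length of their
nodes. We show that every set $Y$ of at most $k$ vertices of the current set
induces a member of $\Pi$. This holds for $S_0$. Suppose that $Y$ meets the
block $B$ just added. At this moment $B$ is the entire subtree of its top
vertex $a$. In the last rooted set of the node of $B$, the vertex $a$ is
similar to $k$ other vertices. Their current subtrees are disjoint from each
other and from $B$, so one of them, say that of $a'$, misses $Y$.

Move $Y\cap B$ into the subtree of $a'$ by the bijection that witnesses
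similarity. A vertex of $Y\setminus B$ is either a common ancestor of $a$ and
$a'$, or has no neighbor in either subtree. So we obtain a copy of $G[Y]$ that
avoids $B$, and $G[Y]\in\Pi$ by induction. By the choice of $k$, we conclude
that $G[S]\in\Pi$.

\paragraph{Proof of (b).}
Root $S$ so that all subtrees are connected. For $h=D,\dots,1$, as long as
there is a redundant vertex at depth $h$, remove its current subtree and call
it a block. Let $S_0$ be what remains. The set $S_0$ and all blocks have at
most $m$ vertices, and $G[S_0]\in\Pi$.

All subtrees stay connected, because mapping a removed subtree onto a similar
one, and fixing all other vertices, is a graph homomorphism. In particular,
every block is connected. If its top vertex has a parent, then this parent has
a neighbor in the block.

Given a block $B$, pass to the block containing the parent of its top vertex,
and repeat until that parent lies in $S_0$ or does not exist. In reverse order
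we obtain blocks $B_1,\dots,B_i=B$, each removed later than the next. The top
vertex $a_j$ of $B_j$ was similar to $k$ vertices that survived the processing
of its depth. From then on their subtrees could only be removed whole, together
with their parent. So these subtrees lie in $B_{j-1}$, or in $S_0$ if $j=1$,
and $a_j$ is redundant in $S_0\cup B_1\cup\dots\cup B_j$. Therefore these
blocks define a node $x_B$ with $\beta(x_B)=B$.

The prefixes of $x_B$ are $x_{B_1},\dots,x_{B_i}$, and every ancestor of a
vertex of $B$ lies in $S_0\cup B_1\cup\dots\cup B_i$. So if two blocks touch,
then the node of one is a prefix of the node of the other. It follows that the
nodes $x_B$ form an independent set of weight $\wei(S)-\wei(S_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Apply Lemma~\ref{lem:fragile} with $\delta=\varepsilon/2$ to the graph induced
by an optimum solution. As $\Pi$ is hereditary, some solution of treedepth at
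most a constant $D$ has at least $1-\varepsilon/2$ times the optimum weight.
Construct the list of Lemma~\ref{lem:td}. Bonnet and Chang~\cite{BC2} proved
that \MWIS{} has a deterministic QPTAS in every class excluding a fixed induced
minor. Run it, or the assumed PTAS, with precision $\varepsilon/2$ on every
graph $G_0$. Convert the results by part~(a) and return the heaviest set. By
part~(b), its weight is at least $(1-\varepsilon/2)^2\geq1-\varepsilon$ times
the optimum.
\end{proof}

\section{Conclusion}

Several open questions about sparse induced subgraphs are now questions about
\MWIS{} alone. The exact quasipolynomial-time algorithm for \MWIS{} in
$sC_t$-induced-minor-free graphs asked for in~\cite{BCMPR} would extend to all
problems of Theorem~\ref{thm:exact}. Bonnet and Hickingbotham~\cite{BHi}
conjectured that the unweighted independent set problem has a PTAS in every
class excluding an induced minor. We do not settle this. However, weights can
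be simulated by scaling and copying vertices, as in~\cite{BC2}. So by
Corollary~\ref{cor:twins}, their conjecture is equivalent to the existence of a
PTAS for all problems of Theorem~\ref{thm:apx}.

We end with two limitations of Theorem~\ref{thm:exact}. It does not cover
modular counting in non-hereditary sentences, for which (T2) can fail.

\begin{problem}
Does Theorem~\ref{thm:exact} hold for every \CMSO{} sentence? A first case is
to find a heaviest independent set of even size.
\end{problem}

The reduction is also superpolynomial whenever solutions have unbounded
treedepth.

\begin{problem}
Can the reduction of Theorem~\ref{thm:exact} be made to run in polynomial time
for every $H$?
\end{problem}

\end{document}
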